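\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hh}{\tfrac12}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Estimates for the Riemann zeta-function]{Estimates for the Riemann zeta-function \\ from a single contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Carneiro, Chirre and Milinovich bounded the argument of the Riemann zeta-function, its derivative and all of its antiderivatives in the critical strip. We give a short proof of their theorem, in the same range and with the same error terms. One contour integral yields an inequality for the complex number $\zeta'(s)/\zeta(s)$, and the estimates follow by integrating it. No extremal functions and no interpolation are needed. For the antiderivatives of even order the proof gives smaller constants, also on the critical line.
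\end{abstract}

\maketitle

\section{Introduction}

In this paper, we derive the main theorem of Carneiro, Chirre and Milinovich \cite{CChM} from the residue theorem and textbook properties of the Riemann zeta-function $\zeta(s)$.

\subsection{Definitions} We assume the Riemann hypothesis (RH) throughout, and write the non-trivial zeros of $\zeta(s)$, repeated according to multiplicity, as $\rho = \hh + i\gamma$. In the quadrant $\re s > \hh$, $\im s > 0$, let $\log \zeta(s)$ be the holomorphic branch that tends to $0$ as $\re s \to \infty$. For $\hh < \alpha < 1$ and $t>0$ put
$$S_{-1,\alpha}(t) = \frac1\pi \re \frac{\zeta'}{\zeta}(\alpha+it), \qquad S_{0,\alpha}(t) = \frac1\pi \im \log \zeta(\alpha+it),$$
and, for $n \geq 1$,
$$S_{n,\alpha}(t) = \int_0^t S_{n-1,\alpha}(\tau) \dd\tau + \delta_{n,\alpha}.$$
The constants of integration are those of \cite{CChM}, with the iterated integrals written as single ones:
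$$\delta_{2k-1,\alpha} = \frac{(-1)^{k-1}}{\pi\,(2k-2)!}\int_\alpha^\infty (\sigma-\alpha)^{2k-2}\log|\zeta(\sigma)| \dd\sigma, \qquad \delta_{2k,\alpha} = \frac{(-1)^{k-1}(1-\alpha)^{2k}}{(2k)!}.$$

\subsection{Behavior on the critical line} For $n \geq 0$ and $\alpha = \hh$ the same definitions, with the boundary values of $\log\zeta(s)$, give the classical functions $S_n(t)$. Littlewood \cite{L} showed that RH implies
$$S_n(t) \ll_n \frac{\log t}{(\log\log t)^{n+1}}.$$
Goldston and Gonek \cite{GG} reduced the constant for $n=0$ by inserting bandlimited majorants and minorants into the Guinand--Weil explicit formula, and Chandee and Soundararajan \cite{CS} adapted the method to $\log|\zeta(\hh+it)|$. The best constants known to us were found in this way, by Carneiro, Chandee and Milinovich \cite{CCM} for $n=0,1$ and by Carneiro and Chirre \cite{CChi} for $n \geq 2$.

\subsection{Behavior in the critical strip} These results were extended to $\alpha > \hh$ in \cite{CChM}. To state the extension, let
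$$H_j(y) = \sum_{k=0}^\infty \frac{y^k}{(k+1)^j}, \qquad A(\alpha) = \frac{2\alpha-1}{\alpha(1-\alpha)}, \qquad q_\alpha = (\log t)^{1-2\alpha}, \qquad \E_n = \frac{(\log t)^{2-2\alpha}}{(1-\alpha)^2(\log\log t)^{n+2}}.$$

\begin{theorem}[cf. {\cite[Theorem 2]{CChM}}]\label{Thm1}
Assume RH. Let $\hh<\alpha<1$, $c>0$ and $\log\log t \geq 4$, and suppose that
\begin{equation}\label{range}
(1-\alpha)^2\log\log t \geq c.
\end{equation}
Then the following bounds hold uniformly in $\alpha$ and $t$.

\smallskip

\noindent{\rm (i)} For $n=-1$,
\begin{equation}\label{bound_i}
-C^-_{-1}\,(\log t)^{2-2\alpha} + O_c\big((\alpha-\hh)\,\E_{-1}\big) \leq S_{-1,\alpha}(t) \leq C^+_{-1}\,(\log t)^{2-2\alpha} + O_c\bigg(\frac{\E_{-1}}{\alpha-\hh}\bigg).
\end{equation}
{\rm (ii)} For $n \geq 0$,
\begin{equation}\label{bound_ii}
\pm S_{n,\alpha}(t) \leq C_n^\pm\,\frac{(\log t)^{2-2\alpha}}{(\log\log t)^{n+1}} + O_{n,c}(\E_n).
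\end{equation}
The coefficients $C_n^\pm = C_{n,\alpha}^\pm(t)$ are as follows.
\begin{itemize}
\item For odd $n \geq -1$,
$$C_n^\pm = \frac{1}{2^{n+1}\pi}\Big(H_{n+1}\big(\pm(-1)^{(n+1)/2}q_\alpha\big) + A(\alpha)\Big).$$
\item For $n=0$,
$$C_0^\pm = \Big(2\big(C_1^+ + C_1^-\big)\,C_{-1}^-\Big)^{1/2}.$$
\item For even $n \geq 2$,
$$C_n^\pm = \left(\frac{2\big(C_{n+1}^+ + C_{n+1}^-\big)\,C_{n-1}^+\,C_{n-1}^-}{C_{n-1}^+ + C_{n-1}^-}\right)^{1/2}.$$
\end{itemize}
\end{theorem}

Our purpose is to give a simple proof of Theorem \ref{Thm1}. For even $n$ the argument leads directly to a stronger statement.

\begin{theorem}\label{Thm2}
Under the hypotheses of Theorem \ref{Thm1}, the bounds \eqref{bound_ii} hold for even $n$ with $C_n^\pm$ replaced by
$$C_0^* = \frac{1}{2\pi}\left(\frac{\arcsin q_\alpha}{q_\alpha} + A(\alpha)\right), \qquad C_n^* = \frac{1}{2^{n+1}\pi}\left(\frac{H_{n+1}(q_\alpha) + H_{n+1}(-q_\alpha)}{2} + A(\alpha)\right) \quad (n \geq 2).$$
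Moreover, $C_n^* \leq C_n^\pm$.
\end{theorem}

When $\alpha$ is fixed and $t \to \infty$, this removes the factor $\sqrt2$ that appears for even $n$ in \cite[Corollary 5]{CChM}. As $\alpha \to \hh^+$ we have $C_0^* \to \frac14$, the constant of \cite{CCM}, while for $n \geq 2$ there is a gain on the critical line as well.

\begin{corollary}\label{Cor3}
Assume RH. For even $n \geq 2$ and $\log\log t \geq 4$,
$$|S_n(t)| \leq \frac{(1-2^{-n-1})\,\zeta(n+1)}{2^{n+1}\pi}\,\frac{\log t}{(\log\log t)^{n+1}} + O_n\bigg(\frac{\log t}{(\log\log t)^{n+2}}\bigg).$$
\end{corollary}

For $n=2$ the constant is $0.0418\ldots$, in place of $0.0593\ldots$ in \cite{CChi}.

\begin{proof}[Proof of Corollary \ref{Cor3}]
Condition \eqref{range} holds with $c = \frac14$ for all $\alpha \leq \frac34$. Fix $t$ and let $\alpha \to \hh^+$ in Theorem \ref{Thm2}. Then $S_{0,\alpha} \to S_0$ boundedly and almost everywhere on $(0,t)$, and $\delta_{j,\alpha} \to \delta_{j,1/2}$ for each $j$. Hence $S_{n,\alpha}(t) \to S_n(t)$.
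\end{proof}

\subsection{General strategy} The proof in \cite{CChM}, which is the only one we know of, solves a Beurling--Selberg extremal problem for each odd $n$ by the Gaussian subordination method of \cite{CLV}. It then computes the Fourier transforms of the solutions, applies the Guinand--Weil formula, estimates an infinite family of sums over primes, and reaches even $n$ by interpolation. We replace all of this with the four steps below.

\subsubsection{Step 1: Representation lemma} For $n \geq 0$, the function $S_{n,\alpha}(t)$ is an integral of the real or imaginary part of $\zeta'/\zeta$ against a weight of constant sign. This formula goes back to Selberg \cite{S}; see also \cite{F} and \cite[Lemma 6]{CChM}. It reduces the problem to pointwise bounds for $\zeta'/\zeta$.

\subsubsection{Step 2: Explicit formula} We integrate $\zeta'/\zeta$ against a kernel whose two poles are symmetric about the critical line. Up to a common factor, each zero then contributes its Poisson kernel times a number of modulus one. The sum over the zeros is therefore controlled by $\re \zeta'/\zeta$ itself, and we solve the resulting inequality.

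Absorbing the zeros in this manner is an idea of Selberg \cite{S}. At the edge of the critical strip our kernel is the one used by Ihara \cite{I} and by Lamzouri, Li and Soundararajan \cite[Lemma 2.3]{LLS}, and by Chirre and Molero \cite{ChM} at the point $1+it$. Our observation is that, when the poles are moved inside the strip, the kernel gives exactly the constants of Theorem \ref{Thm1} for the real part, and bounds the imaginary part at the same time.

\subsubsection{Step 3: The sum over prime powers} Only one such sum occurs, the same for every $n$. The formula of Step 2 evaluates it when applied on the real axis, as in \cite[Lemma 2.4]{LLS}.

\subsubsection{Step 4: Integration} For $n \geq 1$ we integrate along a horizontal line. A lower bound for $\re\zeta'/\zeta$, obtained from extremal functions, was integrated in this way in \cite[Corollary 4]{CChM} and by Carneiro and Milinovich \cite{CM} to estimate $\log|\zeta(\hh+it)|$. For $n=0$ we integrate along a slightly bent path.

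\subsection{Notation} From Section \ref{Sec_EF} on, $\alpha$, $c$ and $t$ are as in Theorem \ref{Thm1}, and
$$L = \log t, \qquad \ell = \log\log t, \qquad x = L^2 = e^{2\ell}.$$
For a variable point $s = \sigma+i\tau$ with $\sigma>\hh$ we write
$$\beta = \sigma - \hh, \qquad q = q_\sigma = x^{-\beta} = e^{-2\beta\ell},$$
so that $0<q<1$ and $qL = x^{1-\sigma}$. Implied constants depend only on the parameters shown as subscripts. Condition \eqref{range} gives $x^{(1-\alpha)/2} \geq e^{\sqrt{c\ell}}$, and it is used only through the consequence
\begin{equation}\label{absorb}
\ell^k \ll_{k,c} x^{(1-\alpha)/2} \qquad (k \geq 0).
\end{equation}
In particular, $1 \ll_{n,c} \E_n$.

\section{The representation lemma}

We include a proof of Selberg's formula in order to keep the paper self-contained.

\begin{lemma}[Representation lemma]\label{Rep_lem}
Assume RH. For $n \geq 0$, $\hh<\alpha<1$ and $t>0$,
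$$S_{n,\alpha}(t) = -\frac{1}{\pi\, n!}\int_\alpha^\infty (\sigma-\alpha)^n \im\Big\{i^n\,\frac{\zeta'}{\zeta}(\sigma+it)\Big\} \dd\sigma.$$
\end{lemma}

\begin{proof}
Call the right-hand side $T_n(t)$. Clearly $T_0 = S_{0,\alpha}$. For $n \geq 1$, integration by parts gives
$$T_n(t) = \frac{1}{\pi\,(n-1)!}\int_\alpha^\infty (\sigma-\alpha)^{n-1}\im\big\{i^n \log\zeta(\sigma+it)\big\} \dd\sigma,$$
and differentiating this in $t$ shows that $T_n' = T_{n-1}$. It remains to find $T_n(0^+)$.

The function $(s-1)\zeta(s)$ has a holomorphic logarithm in $\re s>\hh$ that is real on the real axis. Hence, as $t \to 0^+$, $\log\zeta(\sigma+it)$ tends to $\log|\zeta(\sigma)| - i\pi$ if $\sigma<1$ and to $\log\zeta(\sigma)$ if $\sigma>1$. It is $O\big(2^{-\sigma}(1+|\log|\sigma-1||)\big)$ for $0<t\leq 1$, so dominated convergence gives
$$T_n(0^+) = \frac{\im (i^n)}{\pi\,(n-1)!}\int_\alpha^\infty (\sigma-\alpha)^{n-1}\log|\zeta(\sigma)| \dd\sigma - \re(i^n)\,\frac{(1-\alpha)^n}{n!} = \delta_{n,\alpha}.$$
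The lemma follows by induction on $n$.
\end{proof}

\section{The explicit formula}\label{Sec_EF}

\subsection{Preliminaries} We use three classical facts. The first is the partial fraction expansion \cite[Chapter 12]{Dav}
\begin{equation}\label{pf}
\frac{\zeta'}{\zeta}(s) = \sum_\rho\Big(\frac{1}{s-\rho} + \frac1\rho\Big) - \sum_\rho \re\frac1\rho - \frac{1}{s-1} - \frac12\,\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big) + \frac{\log\pi}{2}.
\end{equation}
The second is Stirling's formula, in the form $|\frac{\Gamma'}{\Gamma}(z) - \log z| \leq 2/|z|$ for $\re z>0$. The third \cite[Chapter 17]{Dav} is that $\frac{\zeta'}{\zeta}(-1+iy) \ll \log(|y|+2)$ for real $y$, and that there are arbitrarily large $T$ with $\frac{\zeta'}{\zeta}(\sigma\pm iT) \ll \log^2 T$ for $-1 \leq \sigma \leq 2$.

For $\hh<\sigma\leq\frac32$ and $s \neq 1$, define
$$Z(s) = \sum_\gamma \frac{2\beta}{\beta^2+(\tau-\gamma)^2} = 2\sum_\rho \re\frac{1}{s-\rho} = \sum_\rho\Big(\frac{1}{s-\rho} - \frac{1}{s-2\beta-\rho}\Big).$$
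If $|\tau-t| \leq 1$, taking real parts in \eqref{pf} gives
\begin{equation}\label{Z_bound}
Z(s) - 2\re\frac{\zeta'}{\zeta}(s) \leq \log\frac{t+5}{2\pi} + \frac{6}{t-1} \leq L.
\end{equation}
Next, for any $\tau$, we subtract \eqref{pf} at $s$ from \eqref{pf} at the reflected point $s-2\beta = 1-\bar s$. Since $\frac{1}{s-1} + \frac{1}{\bar s} = \frac{2\beta}{(s-1)\bar s}$, and since $\Gamma'/\Gamma$ has a bounded derivative in $\re z \geq \frac34$, we obtain
\begin{equation}\label{reflect}
\frac{\zeta'}{\zeta}(s-2\beta) = \frac{\zeta'}{\zeta}(s) - Z(s) + O\Big(\beta + \frac{\beta}{|s-1|}\Big).
\end{equation}

\subsection{The contour integral} With $\Lambda$ the von Mangoldt function, put
$$D(s) = \sum_{m \leq x}\frac{\Lambda(m)}{m^s}\Big(1 - \Big(\frac mx\Big)^{2\beta}\Big).$$
The weights are nonnegative, so $|D(s)| \leq D(\sigma)$.

\begin{lemma}[Explicit formula]\label{EF}
Assume RH. Let $\hh<\sigma\leq\frac32$, $|\tau| \leq t+1$ and $s \neq 1$. Then, for some complex $\theta$ with $|\theta| \leq 1$,
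\begin{equation}\label{identity}
D(s) + (1-q^2)\,\frac{\zeta'}{\zeta}(s) + q^2 Z(s) = \theta\, q\, Z(s) + \frac{2\beta\,x^{1-s}}{\bar s\,(1-s)} + O\Big(\beta + \frac{\beta}{|s-1|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $0<\beta\leq 1$, the integral $\frac{1}{2\pi i}\int_{\re z = 3/2}\frac{2\beta\, y^z}{z^2-\beta^2}\dd z$ equals $y^\beta - y^{-\beta}$ for $y \geq 1$ and vanishes for $0<y\leq1$. Termwise integration therefore gives
$$D(s) = \frac{1}{2\pi i}\int_{\re z = 3/2} -\frac{\zeta'}{\zeta}\big(\hh+i\tau+z\big)\,\frac{2\beta\,x^{z-\beta}}{z^2-\beta^2} \dd z.$$
By the third fact above we may move the line of integration to $\re z = -\frac32$, where the integral is $O(\beta x^{-3/2}L) = O(\beta)$. We cross simple poles at $z = \beta$, $z=-\beta$, $z = \hh - i\tau$ and $z = i(\gamma-\tau)$, and find that
$$D(s) = -\frac{\zeta'}{\zeta}(s) + q^2\,\frac{\zeta'}{\zeta}(s-2\beta) + \frac{2\beta\,x^{1-s}}{\bar s\,(1-s)} + q\sum_\gamma \frac{2\beta\,x^{i(\gamma-\tau)}}{\beta^2+(\tau-\gamma)^2} + O(\beta).$$
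The last sum has modulus at most $Z(s)$. Inserting \eqref{reflect} completes the proof.
\end{proof}

\subsection{Inequalities for the logarithmic derivative} When $|\tau-t| \leq 1$, the last two terms of \eqref{identity} are $O(\beta)$, because $|x^{1-s}| \leq L$. Thus there is an absolute constant $K>0$ such that
\begin{equation}\label{key}
\Big|(1-q^2)\,\frac{\zeta'}{\zeta}(s) + q^2 Z(s)\Big| \leq q\,Z(s) + R(\sigma), \qquad \text{where } R(\sigma) := D(\sigma) + K\beta.
\end{equation}
All of our estimates come from projecting this inequality in a suitable direction.

\begin{lemma}\label{Ineq}
Assume RH. Let $\hh<\sigma\leq\frac32$ and $|\tau-t|\leq1$, and write $\frac{\zeta'}{\zeta}(s) = u+iv$ with $u,v$ real. Then
\begin{align}
\pm u &\leq \frac{qL}{1\mp q} + \frac{R(\sigma)}{(1\mp q)^2}, \label{ineq_u}\\
|v| &\leq \frac{qL}{1-q^2} + \frac{R(\sigma)}{(1-q)^2}, \label{ineq_v}\\
|v| - \frac{q\,u}{\sqrt{1-q^2}} &\leq \frac{qL}{\sqrt{1-q^2}} + \frac{R(\sigma)}{(1-q)^{3/2}}. \label{ineq_uv}
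\end{align}
\end{lemma}

\begin{proof}
Let $-1 \leq a \leq 1$. Every complex number $w$ satisfies $a\re w + \sqrt{1-a^2}\,|\im w| \leq |w|$, so \eqref{key} implies
$$(1-q^2)\big(au + \sqrt{1-a^2}\,|v|\big) \leq (1-aq)\,q\,Z(s) + R(\sigma).$$
Here $1-aq>0$, and $Z(s) \leq 2u+L$ by \eqref{Z_bound}. Hence
$$\big(a(1+q^2) - 2q\big)\,u + (1-q^2)\sqrt{1-a^2}\,|v| \leq (1-aq)\,qL + R(\sigma).$$
The choice $a = \pm1$ gives \eqref{ineq_u}. The choice $a = \frac{2q}{1+q^2}$, for which $\sqrt{1-a^2} = 1-aq = \frac{1-q^2}{1+q^2}$, gives \eqref{ineq_v}, since $1+q^2 \leq (1+q)^2$. The choice $a=q$ gives \eqref{ineq_uv} after division by $(1-q^2)^{3/2}$, since $1-q^2 \geq 1-q$.
\end{proof}

\noindent\textsc{Remark:} Inequality \eqref{ineq_u} is essentially the one obtained from the extremal majorant and minorant of the Poisson kernel in \cite[Section 5.1]{CChM} and \cite[Lemma 5]{CM}. We have not found \eqref{ineq_v} or \eqref{ineq_uv} in the literature. Chirre and Gon\c{c}alves \cite{ChG} bounded $\im\zeta'/\zeta$ by interpolation.

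\section{The sum over prime powers}

We now estimate the terms of Lemma \ref{Ineq} that involve $R(\sigma)$.

\begin{lemma}[Sum over prime powers]\label{SOPP}
Assume RH.

\smallskip

\noindent{\rm (i)} We have
$$R(\alpha) = A(\alpha)\,x^{1-\alpha} + O_c\big((\alpha-\hh)\,\E_{-1}\big) \quad\text{and}\quad \frac{R(\alpha)}{(1-q_\alpha)^2} = A(\alpha)\,x^{1-\alpha} + O_c\bigg(\frac{\E_{-1}}{\alpha-\hh}\bigg).$$
{\rm (ii)} Let $\kappa = \frac32$ if $n=0$, and $\kappa=2$ if $n \geq 1$. Then
$$\frac{1}{n!}\int_\alpha^{3/2}(\sigma-\alpha)^n\,\frac{R(\sigma)}{(1-q)^\kappa} \dd\sigma \leq A(\alpha)\,\frac{x^{1-\alpha}}{(2\ell)^{n+1}} + O_{n,c}(\E_n).$$
\end{lemma}

\begin{proof}
Let $\sigma_1 = (1+\alpha)/2$, and suppose first that $\alpha \leq \sigma \leq \sigma_1$. Apply Lemma \ref{EF} with $\tau=0$. Since $\zeta$ has no zeros on $[\hh,1]$, we have $Z(\sigma) \leq 2\beta\sum_\gamma \gamma^{-2} \ll \beta$ and $\frac{\zeta'}{\zeta}(\sigma) \ll (1-\sigma)^{-1} \ll (1-\alpha)^{-1}$. Also $1-q^2 \leq 4\beta\ell$. Therefore
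\begin{equation}\label{R1}
R(\sigma) = A(\sigma)\,x^{1-\sigma} + O\Big(\frac{\beta\ell}{1-\alpha}\Big) = A(\sigma)\,x^{1-\sigma} + O_c\Big(\frac{\beta\,x^{1-\sigma}}{(1-\alpha)\,\ell}\Big),
\end{equation}
where we used \eqref{absorb} in the form $\ell^2 \ll_c x^{1-\sigma}$. In particular, $R(\sigma) \ll_c \beta x^{1-\sigma}/(1-\alpha)$. Moreover,
$$A(\sigma) = A(\alpha) + O\Big(\frac{\sigma-\alpha}{(1-\alpha)^2}\Big) \qquad\text{and}\qquad \frac{1}{(1-q)^\kappa} = 1 + O\Big(\frac{1}{(\beta\ell)^\kappa}\Big).$$
The first of these is the mean value theorem for $A(\sigma) = \frac{1}{1-\sigma} - \frac1\sigma$. The second follows from $q = e^{-2\beta\ell}$ on treating $\beta\ell \leq 1$ and $\beta\ell>1$ separately. Together these estimates give
\begin{equation}\label{R2}
\frac{R(\sigma)}{(1-q)^\kappa} = A(\alpha)\,x^{1-\sigma} + O_c\bigg(\frac{x^{1-\sigma}}{(1-\alpha)^2}\Big(\sigma-\alpha + \frac1\ell + \frac{\beta^{1-\kappa}}{\ell^{\kappa}}\Big)\bigg).
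\end{equation}
Part (i) follows from \eqref{R1} and \eqref{R2} with $\sigma=\alpha$ and $\kappa=2$.

For (ii), we use $\beta^{1-\kappa} \leq (\sigma-\alpha)^{1-\kappa}$ in \eqref{R2}, and then the formula
\begin{equation}\label{gamma}
\int_\alpha^\infty (\sigma-\alpha)^r\,x^{1-\sigma} \dd\sigma = \Gamma(r+1)\,\frac{x^{1-\alpha}}{(2\ell)^{r+1}} \qquad (r>-1)
\end{equation}
with $r = n$, $n+1$ and $n+1-\kappa$. This shows that the interval $[\alpha,\sigma_1]$ contributes at most the asserted bound. On $[\sigma_1,\frac32]$ we have $\beta \geq \frac14$, so $q \leq e^{-2}$, and by \eqref{absorb}
$$R(\sigma) \leq K + x^{1-\sigma_1}\sum_{m \leq x}\frac{\log m}{m} \ll x^{(1-\alpha)/2}\,\ell^2 \ll_{n,c} \E_n.$$
Hence this interval contributes $O_{n,c}(\E_n)$.
\end{proof}

\section{Integration}

In this section we prove Theorems \ref{Thm1} and \ref{Thm2}. Recall that $q_\alpha L = x^{1-\alpha} = (\log t)^{2-2\alpha}$.

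\subsection{The case $n=-1$} Since $H_0(\pm q) = 1/(1\mp q)$, inequality \eqref{ineq_u} at $s = \alpha+it$ gives
$$-H_0(-q_\alpha)\,x^{1-\alpha} - R(\alpha) \leq \pi S_{-1,\alpha}(t) \leq H_0(q_\alpha)\,x^{1-\alpha} + \frac{R(\alpha)}{(1-q_\alpha)^2}.$$
Now \eqref{bound_i} follows from Lemma \ref{SOPP} (i).

\subsection{The case $n \geq 1$} Take $\tau=t$. In Lemma \ref{Rep_lem} the range $\sigma \geq \frac32$ contributes $O_n(1)$, so
\begin{equation}\label{trunc}
\pi S_{n,\alpha}(t) = -\frac{1}{n!}\int_\alpha^{3/2}(\sigma-\alpha)^n \im\{i^n(u+iv)\} \dd\sigma + O_n(1).
\end{equation}
Expanding in a geometric series and integrating term by term, we have
\begin{equation}\label{main_term}
\frac{1}{n!}\int_\alpha^\infty (\sigma-\alpha)^n\,\frac{qL}{1\mp q} \dd\sigma = L\sum_{k=0}^\infty \frac{(\pm1)^k\,q_\alpha^{k+1}}{(2(k+1)\ell)^{n+1}} = H_{n+1}(\pm q_\alpha)\,\frac{x^{1-\alpha}}{(2\ell)^{n+1}}.
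\end{equation}
The integrand is positive, so this also bounds the integral over $[\alpha,\frac32]$.

If $n$ is odd, then $-\im\{i^n(u+iv)\} = \varepsilon u$ with $\varepsilon = (-1)^{(n+1)/2}$. We insert \eqref{ineq_u} into \eqref{trunc}, bounding its last term by $R(\sigma)/(1-q)^2$. By \eqref{main_term} and Lemma \ref{SOPP} (ii),
$$\pm\pi S_{n,\alpha}(t) \leq \big(H_{n+1}(\pm\varepsilon q_\alpha) + A(\alpha)\big)\frac{x^{1-\alpha}}{(2\ell)^{n+1}} + O_{n,c}(\E_n).$$
This is \eqref{bound_ii}.

If $n$ is even, then $|\im\{i^n(u+iv)\}| = |v|$. We use \eqref{ineq_v} instead, together with $\frac{q}{1-q^2} = \frac12\big(\frac{q}{1-q} + \frac{q}{1+q}\big)$, and obtain
$$\pi|S_{n,\alpha}(t)| \leq \left(\frac{H_{n+1}(q_\alpha) + H_{n+1}(-q_\alpha)}{2} + A(\alpha)\right)\frac{x^{1-\alpha}}{(2\ell)^{n+1}} + O_{n,c}(\E_n).$$
This is \eqref{bound_ii} with the coefficient $C_n^*$.

\subsection{The case $n=0$} The integral of $q/(1-q^2)$ over $[\alpha,\frac32]$ is unbounded as $\alpha \to \hh^+$, so we use \eqref{ineq_uv} and a path adapted to it. Let $p(\sigma) = q/\sqrt{1-q^2}$. Since $\mathrm{d}q = -2\ell q\dd\sigma$,
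\begin{equation}\label{arcsin}
\int_\alpha^\infty p(\sigma) \dd\sigma = \frac{\arcsin q_\alpha}{2\ell} < 1.
\end{equation}
For either choice of sign, consider the path
$$s(\sigma) = \sigma + it \pm i\int_\alpha^\sigma p(y) \dd y \qquad (\alpha \leq \sigma \leq \tfrac32).$$
It starts at $\alpha+it$ and ends at a point where $\log\zeta = O(1)$. By \eqref{arcsin} it stays in the region $|\tau-t| \leq 1$, where Lemma \ref{Ineq} applies. Along the path we have $\frac{\mathrm{d}}{\mathrm{d}\sigma}\im\log\zeta(s(\sigma)) = v \pm pu$, and hence
$$\pm\pi S_{0,\alpha}(t) = \int_\alpha^{3/2}(\mp v - pu) \dd\sigma + O(1) \leq \int_\alpha^{3/2}\Big(pL + \frac{R(\sigma)}{(1-q)^{3/2}}\Big) \dd\sigma + O(1)$$
by \eqref{ineq_uv}. From \eqref{arcsin} and Lemma \ref{SOPP} (ii) we conclude that
$$\pm\pi S_{0,\alpha}(t) \leq \left(\frac{\arcsin q_\alpha}{q_\alpha} + A(\alpha)\right)\frac{x^{1-\alpha}}{2\ell} + O_c(\E_0).$$
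This is \eqref{bound_ii} with the coefficient $C_0^*$.

\smallskip

The elementary inequalities $C_n^* \leq C_n^\pm$ are verified in the appendix. With them, the proofs of Theorems \ref{Thm1} and \ref{Thm2} are complete.

\section*{Appendix: Calculus facts}

Here we write $q = q_\alpha \in (0,1)$, $A = A(\alpha)>0$ and
$$M_j = \frac{H_j(q) + H_j(-q)}{2} = \sum_{k=0}^\infty \frac{q^{2k}}{(2k+1)^j} \geq 1.$$

\subsection*{A.1} \emph{For even $n \geq 2$ we have $C_n^* \leq C_n^\pm$.}

\begin{proof}
By definition, $(2^{n+1}\pi C_n^\pm)^2 = 2(M_{n+2}+A)\,h$, where $h$ is the harmonic mean of $H_n(q)+A$ and $H_n(-q)+A$. Both of these numbers are at least $\frac34 + A$, so $(2^{n+1}\pi C_n^\pm)^2 \geq \frac32(1+A)^2$. On the other hand, $M_{n+1} \leq \frac78\zeta(3) < 1.1$, so $(2^{n+1}\pi C_n^*)^2 = (M_{n+1}+A)^2 \leq 1.21\,(1+A)^2$.
\end{proof}

\subsection*{A.2} \emph{We have $C_0^* \leq C_0^\pm$.}

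\begin{proof}
We follow one of Euler's evaluations of $\zeta(2)$. From
$$\arcsin y = \sum_{k=0}^\infty \frac{(2k-1)!!}{(2k)!!}\,\frac{y^{2k+1}}{2k+1} \qquad\text{and}\qquad \int_0^1\frac{y^{2k+1}}{\sqrt{1-y^2}} \dd y = \frac{(2k)!!}{(2k+1)!!}$$
we get
$$q^2 M_2 = \int_0^1\frac{q\arcsin(qy)}{\sqrt{1-y^2}} \dd y \geq \int_0^1\frac{q\arcsin(qy)}{\sqrt{1-q^2y^2}} \dd y = \frac{(\arcsin q)^2}{2}.$$
Thus $2M_2 \geq r^2$, where $r = (\arcsin q)/q$, and
\[
(2\pi C_0^\pm)^2 = (2M_2+2A)\Big(\frac{2}{1+q} + 2A\Big) \geq (r^2+A)(1+A) \geq (r+A)^2 = (2\pi C_0^*)^2. \qedhere
\]
\end{proof}

\end{document}
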